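# Sharp local rates for locally private identity testing: every null, every privacy level, any amount of interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrett and Butucea (2020) bounded the radius at which a given discrete distribution $q$ can be tested under $\alpha$-local differential privacy, for $\alpha\le 1$. We determine this radius up to constant factors for every $q$, every sample size and every $\alpha\in(0,\infty)$. We do so in both $L_1$ and $L_2$, with and without interaction. The interactive rates are attained with shared randomness alone, and the matching lower bounds hold for fully interactive protocols. In the non-interactive $L_2$ problem neither of the known bounds was sharp: for the uniform law on $d$ points and $\alpha\le1$, the radius is $d^{1/4}(n\alpha^2)^{-1/2}\wedge(n\alpha^2)^{-1/3}\wedge1$. For large $\alpha$, the interactive $L_1$ rate contains a new $\ell_{1/3}$ term.

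## 1. Setting

Let $d\ge2$, and let $q$ be a probability vector on $[d]$, ordered so that $q_1\ge\dots\ge q_d$. Users $1,\dots,n$ hold i.i.d. samples $X_1,\dots,X_n$ from an unknown law $p$.

A *protocol* produces a finite transcript $Z=(Z_1,Z_2,\dots)$ of messages in standard Borel spaces. At time $t$ the speaker $i_t$ is a function of $Z_{<t}$, and $Z_t$ is drawn from a kernel $K_t(\cdot\mid X_{i_t},Z_{<t})$. A user may speak many times. Shared randomness is a message that does not depend on the data.

Write $\Pi(\cdot\mid x)$ for the law of $Z$ on input $x\in[d]^n$, and $\Pi\mu$ for its law when the input has law $\mu$. The protocol is *$\alpha$-LDP* if $\Pi(\cdot\mid x)\le e^\alpha\,\Pi(\cdot\mid x')$ whenever $x$ and $x'$ differ in one coordinate. We consider four nested classes.

- **ni** (non-interactive): user $i$ sends one message through a fixed $\alpha$-LDP channel, which may depend on $i$.
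- **pub**: the channels may also depend on a public random seed.
- **seq** (sequentially interactive): they may also depend on earlier messages.
- **full**: all $\alpha$-LDP protocols.

Berrett and Butucea study ni and seq. Fix $\gamma\in(0,1)$. The testing radius of a class $\mathcal C$ is
$$
\mathcal E_r^{\mathcal C}=\inf\Big\{\delta>0:\ \inf_{\Pi\in\mathcal C,\ \phi}\Big[\mathbb E_q\phi(Z)+\sup_{p:\,\|p-q\|_r\ge\delta}\mathbb E_p(1-\phi(Z))\Big]\le\gamma\Big\},
$$
where $\phi$ ranges over tests. An empty supremum is $0$, so $\mathcal E_r^{\mathcal C}\le2$.

The symbols $\lesssim,\gtrsim,\asymp$ hide constants that depend only on $\gamma$. Throughout,
$$
\sigma=\frac{e^\alpha}{(e^\alpha-1)^2},\qquad T_m=\sum_{j>m}q_j,\qquad v_j=q_j(q_j+\sigma),\qquad \tau=q_1T_1+\Big(\sum_{j\ge2}q_j^2\Big)^{1/2}.
$$
Thus $\sigma\asymp\alpha^{-2}$ for $\alpha\le1$, and $\sigma\asymp e^{-\alpha}$ for $\alpha\ge1$. We also put
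$$
N=n/\sigma,\qquad m_s=\min\{m\in[d]:\ T_m\le m^s/\sqrt N\}\quad\text{for } s\in\{\tfrac12,\tfrac34\}.
$$

## 2. Previous results

**General nulls.** For $\alpha\le1$, where $N\asymp n\alpha^2$, Berrett and Butucea [BB] proved $\mathcal E_2^{\rm seq}\asymp N^{-1/2}$ (for $N\ge1$) and the following bounds.

| | lower bound | upper bound |
|---|---|---|
| $\mathcal E_1^{\rm ni}$ | $\max_j\ \frac{j^{3/4}}{\sqrt N}\wedge\frac{jq_j}{\sqrt{\log 2j}}$ | $\min_j\ \frac{j^{3/4}}{\sqrt N}+T_j$ |
| $\mathcal E_2^{\rm ni}$ | $\max_j\ \frac{j^{1/4}}{\sqrt N}\wedge\frac{\sqrt j\,q_j}{\sqrt{\log 2j}}$ | $\min_j\ \frac{j^{1/4}}{\sqrt N}+T_j$ |
| $\mathcal E_1^{\rm seq}$ | $\max_j\ \frac{j^{1/2}}{\sqrt N}\wedge\frac{jq_j}{\sqrt{\log 2j}}$ | $\min_j\ \frac{j^{1/2}}{\sqrt N}+T_j$ |

The last lower bound is printed with $q_j$ in place of $jq_j$; we quote the stronger form that their construction gives.

In each row the ratio of the two bounds is unbounded. In the second row the gap is polynomial, even for uniform and power-law nulls. The gap for the uniform law persists in the two-sample results of Kent, Berrett and Yu [KBY, Table 1]. Upper bounds in $L_1$ that depend on $q$ also follow from a reduction to uniformity testing; see [ACFST].

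**The uniform null in $L_1$.** For $\alpha\le1$ the sharp rates are known for ni and pub [ACT, ACFST] and for seq [AJM, BB, ACLST]. Canonne and Lyu [CL] gave optimal ni and pub testers for all $\alpha$. The interactive lower bounds of [AJM, BB, ACLST] assume that each user speaks once.

**No privacy.** The local rates are due to Valiant and Valiant [VV] and, in sharp form for $1\le r\le2$, to Chhor and Carpentier [CC].

## 3. Results

Define
$$
\begin{aligned}
\rho_1^{\rm ni}&=\frac1n+\min_{m\in[d]}\Big\{\frac1{\sqrt n}\Big(\sum_{j=2}^m q_j^{2/3}\Big)^{3/4}+m^{3/4}\sqrt{\frac\sigma n}+T_m\Big\},\\
\rho_1^{\rm int}&=\frac1n+\min_{m\in[d]}\Big\{\frac1{\sqrt n}\Big(\sum_{j=2}^m v_j^{1/3}\Big)^{3/4}+m^{1/2}\sqrt{\frac\sigma n}+T_m\Big\},\\
\rho_2^{\rm ni}&=\frac1n+\sqrt{\frac\tau n}+\min_{m\in[d]}\Big\{m^{1/4}\sqrt{\frac\sigma n}+\frac{T_m}{\sqrt m}\Big\},\\
\rho_2^{\rm int}&=\frac1n+\sqrt{\frac{\tau+\sqrt{\sigma T_1}+\sigma}{n}} .
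\end{aligned}
$$

**Theorem 1.** For all $d\ge2$, all $q$, all $n\ge1$, all $\alpha\in(0,\infty)$ and $r\in\{1,2\}$,
$$
\mathcal E_r^{\rm ni}\asymp 1\wedge\rho_r^{\rm ni},\qquad
\mathcal E_r^{\rm pub}\asymp\mathcal E_r^{\rm seq}\asymp\mathcal E_r^{\rm full}\asymp1\wedge\rho_r^{\rm int}.
$$

In the regime of [BB] the formulas simplify, and they extend to all intermediate norms.

**Corollary 2.** If $\alpha\le1$, then for every $q$ and every $r\in[1,2]$,
$$
\mathcal E_r^{\rm ni}\asymp1\wedge\frac{m_{3/4}^{\,1/r-1/4}}{\sqrt{n\alpha^2}},\qquad
\mathcal E_r^{\rm pub}\asymp\mathcal E_r^{\rm seq}\asymp\mathcal E_r^{\rm full}\asymp1\wedge\frac{m_{1/2}^{\,1/r-1/2}}{\sqrt{n\alpha^2}} .
$$

**What is new.** In the power-law examples below, constants also depend on $\beta$, and we take $N\ge1$ in all examples.

1. *The non-interactive $L_2$ rate.* For $\alpha\le1$, Corollary 2 gives
$$
\mathcal E_2^{\rm ni}\asymp\frac{d^{1/4}}{\sqrt N}\wedge N^{-1/3}\quad(q\text{ uniform}),\qquad
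\mathcal E_2^{\rm ni}\asymp\frac{d^{1/4}}{\sqrt N}\wedge N^{-\frac{2\beta+1}{4\beta+3}}\quad(q_j\propto j^{-1-\beta},\ \beta>0).
$$
For uniform $q$ and $d\ge N^2$, the results of [BB] only place the radius between $N^{-1/2}$ and $1$. For power laws, their upper bound has exponent $2\beta/(4\beta+1)$.

2. *Tightness for every null.* For $\alpha\le1$, the two $L_1$ upper bounds of [BB], truncated at $1$, are sharp for every $q$, with no logarithmic loss.

3. *All privacy levels.* Letting $\sigma\to0$ in Theorem 1 gives the non-private rates. In between, the interactive rate is not just the larger of the non-private rate and the high-privacy formula. For example, let $q_j\propto j^{-1-\beta}$ with $0<\beta<1/2$, and let $d$ be large enough. Then
$$
\mathcal E_1^{\rm full}\asymp(\sigma/n)^{\frac\beta{2\beta+1}}+(\sigma/n^2)^{\frac\beta{3\beta+2}}+n^{-\frac{2\beta}{2\beta+1}} .
$$
The middle term comes from $\sum_j q_j^{1/3}$. It dominates when $e^\alpha=n^a$ with $\frac\beta{\beta+1}<a<\frac{2\beta+2}{2\beta+1}$.

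4. *Full interaction.* For every null and every privacy level, repeated interaction improves on a public seed by at most a constant factor.

As in [BB], the results concern the radius at a given $n$. We do not optimize the dependence on $\gamma$.

Apart from standard facts about divergences, the only external result used in the proofs is the Gram–Schmidt walk [BDGL], stated in Lemma 9.

## 4. Upper bounds

Write $\Delta=p-q$ and $\Delta(B)=\sum_{j\in B}\Delta_j$. Since $|\Delta_j|\le p_j+q_j$, every $B\subseteq[d]$ satisfies
$$
\sum_{j\in B}|\Delta_j|\le|\Delta(B)|+2q(B).\tag{1}
$$
We may assume $n\ge4$, because otherwise every $\rho$ exceeds $1/4$.

Say that a class *controls* a function $\Psi(p)\ge0$ *at level* $\Gamma$ if the following holds for every $\eta\in(0,1)$. Some protocol in the class, using at most $n/2$ users, has a test that

- rejects with probability at most $\eta$ under $q$, and
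- rejects with probability at least $1-\eta$ whenever $\Psi(p)\ge C_\eta\Gamma$, where $C_\eta$ depends only on $\eta$.

Suppose that $\|\Delta\|_r\lesssim\Psi_1+\Psi_2+\rho$ for all $p$, and that $\Psi_1$ and $\Psi_2$ are controlled at level $\rho$. Running the two tests on disjoint sets of users, with $\eta=\gamma/3$, then shows that $\mathcal E_r\lesssim\rho$.

### 4.1 Two quadratic tests

**Lemma 3.** Let $B_1,\dots,B_k\subseteq[d]$ be disjoint, possibly empty, cells with weights $w_b>0$. The class ni controls $A=\sum_bw_b\Delta(B_b)^2$ at level
$$
\Gamma=\frac1n\Big(\sum_bw_b^2\,(q(B_b)+\sigma)^2\Big)^{1/2}+\frac{w_{\max}}{n^2}.
$$

*Proof.* We use the optimized unary encoding of [WBLJ]. Let $\lambda=1/(1+e^\alpha)$. A user with datum $X$ releases $k$ independent bits. Bit $b$ has mean $1/2$ if $X\in B_b$, and mean $\lambda$ otherwise.

The density of this message with respect to $\mathrm{Bernoulli}(\lambda)^{\otimes k}$ lies in $[\frac1{2(1-\lambda)},\frac1{2\lambda}]$. Since $(1-\lambda)/\lambda=e^\alpha$, the channel is $\alpha$-LDP.

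Subtract $\lambda$ from each bit and divide by $1/2-\lambda$, obtaining a vector $U$. Given $X$, the coordinate $U_b$ has mean $\mathbf 1\{X\in B_b\}$ and variance $4\sigma+\mathbf 1\{X\in B_b\}$. Put $P_b=p(B_b)$. Then $\mathbb EU=P$ and
$$
\operatorname{Cov}(U)=\operatorname{diag}(4\sigma+2P_b)-PP^\top\preceq4\operatorname{diag}(P_b+\sigma).
$$

Let $\bar U$ and $\bar U'$ be averages over two disjoint groups of $\lfloor n/4\rfloor$ users. Put
$$
S=\sum_bw_b\,(\bar U_b-q(B_b))\,(\bar U'_b-q(B_b)).
$$
Let $\Sigma$ be the covariance matrix of $(\sqrt{w_b}\,\bar U_b)_b$, and let $y=(\sqrt{w_b}\,\Delta(B_b))_b$. Then $\mathbb ES=A$ and
$$
\operatorname{Var}S=2y^\top\Sigma y+\|\Sigma\|_F^2\le2A\|\Sigma\|_F+\|\Sigma\|_F^2 .
$$
The Frobenius norm is monotone on positive semidefinite matrices, so
$$
\|\Sigma\|_F\lesssim\frac1n\Big(\sum_bw_b^2(P_b+\sigma)^2\Big)^{1/2}\le\Gamma+\frac{\sqrt{w_{\max}A}}n\le\Gamma+\sqrt{\Gamma A}.
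$$
Hence $\operatorname{Var}S\lesssim\Gamma^2$ under $q$, and $\operatorname{Var}S\lesssim A^{3/2}\Gamma^{1/2}$ when $A\ge\Gamma$. By Chebyshev's inequality, rejecting when $S\ge C_\eta\Gamma/2$ works for $C_\eta$ large. ∎

The next lemma is a weighted version of the random hashing, or domain compression, used in [ACFST, AJM, CL]. The number of cells is matched to the null mass of each weight class.

**Lemma 4.** Let $J\subseteq[d]$ be nonempty, with weights $w_j>0$. The class pub controls $A=\sum_{j\in J}w_j\Delta_j^2$ at level
$$
\Gamma'=\frac1n\Big(\sum_{j\in J}w_j^2v_j\Big)^{1/2}+w_{\max}\Big(\frac\sigma n+\frac1{n^2}\Big).
$$

*Proof.* At the cost of a factor $2$, assume that the weights are integer powers of $2$. Let $\omega_l$ be their distinct values, and let $J_l=\{j:w_j=\omega_l\}$. Fix an integer $M_0\ge2$.

Using the public seed, throw the elements of $J_l$ independently and uniformly into $M_l=M_0+\lfloor q(J_l)/\sigma\rfloor$ cells, each of weight $\omega_l$. Apply Lemma 3 to the collection of all these cells, conditionally on the seed. Let $\tilde A$ and $\tilde\Gamma$ be the resulting random values of the two quantities in that lemma.

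The collision indicators of distinct unordered pairs are pairwise independent, with variance at most $1/M_0$. Therefore
$$
\mathbb E\tilde A=\sum_l\omega_l\Big[\Big(1-\frac1{M_l}\Big)\sum_{j\in J_l}\Delta_j^2+\frac{\Delta(J_l)^2}{M_l}\Big]\ge\frac A2,\qquad\operatorname{Var}\tilde A\le\frac{2A^2}{M_0}.
$$
So $\mathbb P(\tilde A<A/4)\le32/M_0$.

Next, summing over the cells $B$ of class $l$,
$$
\mathbb E\sum_B(q(B)+\sigma)^2\le2\Big[\sum_{j\in J_l}q_j^2+\frac{q(J_l)^2}{M_l}+M_l\sigma^2\Big]\le4\sum_{j\in J_l}v_j+2M_0\sigma^2 .
$$
Since $\sum_l\omega_l^2\le2w_{\max}^2$, this gives $\mathbb E\tilde\Gamma\lesssim\sqrt{M_0}\,\Gamma'$. Choose $M_0$ large in terms of $\eta$ and apply Markov's inequality to $\tilde\Gamma$. ∎

### 4.2 The $L_2$ bounds

Apply Lemma 3 to a single cell: either $\{1\}$ or its complement, whichever has smaller $q$-mass. That mass is at most $2q_1T_1$. So $|\Delta_1|$ is controlled at level $\sqrt{(\tau+\sigma)/n}+1/n$, which is at most $\rho_2^{\rm ni}\wedge\rho_2^{\rm int}$. It remains to handle $\sum_{j\ge2}\Delta_j^2$.

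For pub, apply Lemma 4 with $J=\{2,\dots,d\}$ and unit weights. Since $\sum_{j\ge2}v_j\le\tau^2+\sigma T_1$, we obtain $\mathcal E_2^{\rm pub}\lesssim\rho_2^{\rm int}$.

For ni, let $m$ attain the minimum in $\rho_2^{\rm ni}$. Start with the singletons of $\{2,\dots,d\}$. As long as two cells inside $\{j>m\}$ have total $q$-mass at most $T_m/m$, merge them.

At the end, $\{j>m\}$ contains fewer than $2m$ cells; otherwise $m$ disjoint pairs of cells would have total mass above $T_m$. So there are at most $3m$ cells in all. The non-singleton cells satisfy $\sum q(B)^2\le T_m^2/m$. Applying (1) to them gives
$$
\sum_{j\ge2}\Delta_j^2\le2\sum_B\Delta(B)^2+\frac{8T_m^2}m ,
$$
where the sum on the right is over all cells. Lemma 3 controls that sum at level
$$
\frac{\tau+T_m/\sqrt m+\sigma\sqrt{3m}}n+\frac1{n^2}\lesssim(\rho_2^{\rm ni})^2 .
$$
Hence $\mathcal E_2^{\rm ni}\lesssim\rho_2^{\rm ni}$.

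### 4.3 The $L_1$ bounds

Let $b_j=(q_j+\sigma)^{2/3}$ for ni, and $b_j=v_j^{1/3}$ for pub. In both cases $b_j$ is nonincreasing and $q_j\le b_j^{3/2}$. Put
$$
G_k=\sum_{j=2}^kb_j,\qquad\Lambda_k=\frac{G_k^{3/4}}{\sqrt n}+\sqrt{\frac{k\sigma}n}+T_k .
$$
Let $m$ minimize $\Lambda_k$. Then $\Lambda_m+1/n$ is at most twice the relevant $\rho_1$, so it suffices to show $\mathcal E_1\lesssim\Lambda_m+1/n$.

Let $B=\{j>m\}$. Using $|\Delta_1|\le\sum_{j\ge2}|\Delta_j|$ and (1),
$$
\|\Delta\|_1\le2\sum_{j=2}^m|\Delta_j|+2|\Delta(B)|+4T_m .
$$
Lemma 3 controls $|\Delta(B)|$ at level $\sqrt{(T_m+\sigma)/n}+1/n\lesssim\Lambda_m+1/n$. This settles the case $m=1$.

Suppose $m\ge2$, and write $G=G_m$. The inequality $\Lambda_m\le\Lambda_{m-1}$ forces $q_m>0$. By concavity it also gives
$$
b_m^{3/2}\ge q_m\ge\frac{G_m^{3/4}-G_{m-1}^{3/4}}{\sqrt n}\ge\frac{3\,b_m}{4\,G^{1/4}\sqrt n},
$$
so $1/b_m\le2n\sqrt G$.

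Take $w_j=1/(b_j+G/m)$ for $2\le j\le m$. Then
$$
\sum_jw_j^{-1}\le2G,\qquad\sum_jw_j^2b_j^3\le G,\qquad w_{\max}\le\frac mG\wedge2n\sqrt G .
$$
Use Lemma 3 with singleton cells for ni, and Lemma 4 for pub. In both cases $A=\sum_{j=2}^mw_j\Delta_j^2$ is controlled at level $3\sqrt G/n+m\sigma/(nG)$.

By Cauchy–Schwarz, $(\sum_{j=2}^m|\Delta_j|)^2\le2GA$. So $\sum_{j=2}^m|\Delta_j|$ is controlled at level $G^{3/4}/\sqrt n+\sqrt{m\sigma/n}\le\Lambda_m$.

Together with $\mathcal E_r\le2$, this proves all the upper bounds in Theorem 1.

## 5. Information inequalities for fully interactive protocols

In this section $\Pi$ is any $\alpha$-LDP protocol, so all its transcript laws are mutually absolutely continuous. We write $p^n$ for $p^{\otimes n}$. For a finitely supported prior $\pi$ on probability vectors, put $\mu_\pi=\mathbb E_{p\sim\pi}\,p^n$.

Subadditivity of the Hellinger distance over users is known when both inputs are product laws; see [BGMNW] and its uses in [DR, JMNR]. We need a Kullback–Leibler version in which one input is arbitrary, so that it can be a mixture.

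**Lemma 5.** Let $\mu$ be any law on $[d]^n$, and let $\nu=\nu_1\otimes\dots\otimes\nu_n$. Let $\mu^{(i)}$ be obtained from $\mu$ by replacing $X_i$ with an independent draw from $\nu_i$. Then
$$
\mathrm{KL}(\Pi\mu\,\|\,\Pi\nu)\le\sum_{i=1}^n\mathrm{KL}(\Pi\mu\,\|\,\Pi\mu^{(i)}).
$$

*Proof.* Take densities of the kernels $K_t$ with respect to $\sum_jK_t(\cdot\mid j,z_{<t})$. Grouping the factors by speaker, the likelihood of a partial transcript on input $x$ has the form $\prod_if_i(x_i;z_{<t})$.

Consider any input law under which $X_i\sim\nu_i$ is independent of the other coordinates. By the factorization, the conditional law of $X_i$ given $z_{<t}$ is proportional to $\nu_i(\cdot)f_i(\cdot\,;z_{<t})$. This applies both to $\nu$ and to $\mu^{(i)}$. So on the event $\{i_t=i\}$, the conditional law of $Z_t$ given $Z_{<t}$ is the same under these two inputs.

Write $P^\mu_t$ for the conditional law of $Z_t$ given $Z_{<t}$ under input $\mu$. By the chain rule,
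$$
\mathrm{KL}(\Pi\mu\|\Pi\nu)=\sum_i\sum_t\mathbb E_\mu\Big[\mathbf 1\{i_t=i\}\,\mathrm{KL}\big(P_t^\mu\,\big\|\,P_t^{\mu^{(i)}}\big)\Big].
$$
Drop the indicators and apply the chain rule again, for each $i$. ∎

Let $W$ be an $\alpha$-LDP channel on $[d]$, and let $p'$ be any input law. The ratio $R=dW(\cdot|j)/d(Wp')$ lies in $[e^{-\alpha},e^\alpha]$ and has mean $1$ under $Wp'$. From $\mathbb E(e^\alpha-R)(R-e^{-\alpha})\ge0$ we get the known bound (see [AZ])
$$
\Big\|\frac{dW(\cdot|j)}{d(Wp')}-1\Big\|^2_{L^2(Wp')}\le(e^\alpha-1)(1-e^{-\alpha})=\frac1\sigma .\tag{2}
$$

Let $W_i^p(\cdot|j)$ be the law of the whole transcript when $X_i=j$ and the other data are i.i.d. from $p$. This is an $\alpha$-LDP channel, and $W_i^pp=\Pi p^n$. Define
$$
g_{ij}=\frac{dW_i^q(\cdot|j)}{d(\Pi q^n)}-1,\qquad g_j=(g_{1j},\dots,g_{nj}),\qquad g(p)=\sum_jp_jg_j .
$$
The $g_j$ are vectors in the Hilbert space $L^2(\Pi q^n)^n$. We have $g(q)=0$, and (2) gives $\|g_j\|^2\le N$.

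**Lemma 6.**

(a) For all $p,p'$,
$$\mathrm{KL}(\Pi p^n\|\Pi p'^n)\le n\min\{\|p-p'\|_1^2/\sigma,\ \chi^2(p\|p')\}.$$

(b) If $p\ge q/2$ coordinatewise, then $\mathrm{KL}(\Pi q^n\|\Pi p^n)\le2\|g(p)\|^2$.

(c) If $\Pi$ is in ni, and $p,p'$ are independent draws from $\pi$, then
$$1+\chi^2(\Pi\mu_\pi\|\Pi q^n)\le\mathbb E\exp\langle g(p),g(p')\rangle .$$

*Proof.* (a) By Lemma 5 and $\mathrm{KL}\le\chi^2$, the left side is at most $\sum_i\chi^2(W_i^pp\|W_i^pp')$. Each term is at most $\chi^2(p\|p')$ by data processing. It is also at most $\|p-p'\|_1^2/\sigma$, by (2) and the triangle inequality.

(b) In the same way, the left side is at most $\sum_i\chi^2(W_i^qq\|W_i^qp)$. Since $W_i^qp\ge\frac12W_i^qq$, this is at most $2\sum_i\chi^2(W_i^qp\|W_i^qq)=2\|g(p)\|^2$.

(c) This is Ingster's computation, as used in [ACT, BB]. Put $g^{(i)}(p)=\sum_jp_jg_{ij}$. It has mean zero and depends only on $Z_i$, and $d\Pi p^n/d\Pi q^n=\prod_i(1+g^{(i)}(p))$. By independence, the left side equals
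$$\mathbb E\prod_i\big(1+\langle g^{(i)}(p),g^{(i)}(p')\rangle\big).$$
Each factor is nonnegative, and $1+x\le e^x$. ∎

Let $\Pi^{ij}$ be the protocol in which user $i$ ignores her datum and acts as if it were $j$. It is again an $\alpha$-LDP protocol.

**Lemma 7.** Suppose $\pi$ has mean $q$. For $q_j>0$, define the size-biased prior $\pi_j(p)=\pi(p)\,p_j/q_j$. Then
$$
\mathrm{KL}(\Pi\mu_\pi\|\Pi q^n)\le\sum_{i=1}^n\ \sum_{j:\,q_j>0}q_j\,\mathrm{KL}\big(\Pi^{ij}\mu_{\pi_j}\,\big\|\,\Pi^{ij}\mu_\pi\big).
$$

*Proof.* Apply Lemma 5 with $\mu=\mu_\pi$ and $\nu=q^n$. Bound the $i$-th term by the divergence between the two joint laws of $(X_i,Z)$. Under both laws $X_i\sim q$. Given $X_i=j$, the parameter $p$ has law $\pi_j$ under $\mu_\pi$, and law $\pi$ under $\mu_\pi^{(i)}$. The chain rule gives the claim. ∎

Lemma 7 bounds the information available for testing by the information available about single coordinates of $p$. For sequential protocols, a reduction of this kind was introduced in [ACLST].

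## 6. Lower bounds

Put $\kappa=(1-\gamma)^2$. Suppose that for every $\Pi\in\mathcal C$ there is a prior $\pi$, supported on $\{\|p-q\|_r\ge\delta\}$, such that the KL divergence between $\Pi\mu_\pi$ and $\Pi q^n$, in either order, is at most $\kappa$. By Pinsker's inequality, every test then has total error at least $1-\sqrt{\kappa/2}>\gamma$. Hence $\mathcal E_r^{\mathcal C}\ge\delta$.

Below, $r\in[1,2]$, $e_j$ is the $j$-th unit vector, and $c\in(0,1/4]$ is a small constant depending only on $\gamma$. Lower bounds for full hold for all four classes.

### 6.1 Two-point bounds

**Lemma 8.** $\mathcal E_r^{\rm full}\gtrsim1\wedge\big(1/n+\sqrt{\sigma/n}+\sqrt{q_1T_1/n}\big)$.

*Proof.* Let $p=(1-t)q+te_d$. Since $q_d\le1/2$, we have $t/2\le\|p-q\|_r\le2t$.

With $t=(1-\gamma)/(2n)$, the total variation distance between $p^n$ and $q^n$ is at most $nt<1-\gamma$. With $t=1\wedge\sqrt{\kappa\sigma/(4n)}$, Lemma 6(a) bounds the KL divergence by $\kappa$. These choices give the first two terms.

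If $q_1T_1\le1/n$, the third term is at most the first. Otherwise $t=c\sqrt{q_1T_1/n}\le T_1$, and $p=q+t\,(e_1-q(\cdot\mid j\ge2))$ is a probability vector. It satisfies $\|p-q\|_r\ge t$ and $n\chi^2(p\|q)=nt^2/(q_1T_1)=c^2$. Apply Lemma 6(a). ∎

### 6.2 A prior from discrepancy theory

The non-interactive lower bounds in [ACT, BB] perturb $q$ along the least informative eigenvectors of the mechanism. In [BB], keeping such a perturbation nonnegative costs a logarithm and makes no use of the total tail mass. We instead round $q$ at random, in a way that the mechanism can barely see.

**Lemma 9.** Let $u_1,\dots,u_d$ be vectors of norm at most $1$ in a real Hilbert space, and let $x\in[0,1]^d$. There is a random $\xi\in\{0,1\}^d$ such that $H=\sum_j(\xi_j-x_j)u_j$ satisfies
$$
\mathbb Ee^{\langle\theta,H\rangle}\le e^{5\|\theta\|^2}\ \text{ for all }\theta,\qquad\mathbb E\|H\|^2\le\sum_jx_j .
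$$

*Proof.* The main theorem of Bansal, Dadush, Garg and Lovett [BDGL] states the following. Started at any $z_0\in[-1,1]^d$, the Gram–Schmidt walk outputs $z\in\{-1,1\}^d$ such that
$$\mathbb E\exp\Big\langle\theta,\sum_j(z_j-z_{0,j})u_j\Big\rangle\le e^{20\|\theta\|^2}\quad\text{for all }\theta .$$
Taking $z_0=2x-\mathbf 1$ and $\xi=(z+\mathbf 1)/2$ gives the first bound.

The second bound follows from the definition of the walk [BDGL, §2]. The walk is a martingale of at most $d$ steps, with increments $\delta_ty_t$, where $\delta_t$ is a scalar. One coordinate of $y_t$, the pivot, equals $1$. The vector $\sum_jy_t(j)u_j$ is an orthogonal projection of the pivot's vector. Thus $\|\sum_jy_t(j)u_j\|\le1\le\|y_t\|_2$. By orthogonality of martingale increments,
$$
\mathbb E\|H\|^2\le\mathbb E\|\xi-x\|_2^2=\sum_jx_j(1-x_j).\qquad∎
$$

**Proposition 10.** Let $(\mathcal C,s)$ be $({\rm ni},\frac34)$ or $({\rm full},\frac12)$. Put $m=m_s$ and $f=m^s/\sqrt N$. Then
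$$\mathcal E_r^{\mathcal C}\gtrsim1\wedge m^{1/r-1}f .$$

*Proof.* Fix $\eta\in(0,1/4)$ such that $(1-2\eta)^{-2}\le1+\kappa/2$. If $m^2<2880/\eta$, the claim follows from Lemma 8. Assume the contrary from now on.

*Construction.* By minimality of $m$, we have $T_{m-1}>(m-1)^s/\sqrt N\ge f/2$. Put $h=f/m$, so that $hm\le2$. Then
$$
\sum_j\min(q_j,h/2)\ge mh/2 .
$$
Indeed, if $q_m\ge h/2$ the first $m$ terms suffice. Otherwise the terms with $j\ge m$ sum to $T_{m-1}$. So there is $x\in[0,1/2]^d$ with $hx_j\le q_j$ for all $j$ and $\sum_jx_j=m/2$.

Fix $\Pi\in\mathcal C$, and apply Lemma 9 to $u_j=(g_j/\sqrt N,\,1)/\sqrt2$. Set
$$
Y=\frac1{\sqrt N}\sum_j(\xi_j-x_j)g_j,\qquad R=\sum_j(\xi_j-x_j).
$$
Since $(Y,R)=\sqrt2\,H$, we have
$$\mathbb Ee^{\langle\theta,Y\rangle}\le e^{10\|\theta\|^2},\qquad \mathbb ER^2\le20,\qquad\mathbb E\|Y\|^2\le m .$$
Therefore the event $\mathcal G=\{\|Y\|^2\le m/\eta,\ |R|\le m/12\}$ has probability at least $1-2\eta$. Let $\pi$ be the law, conditional on $\mathcal G$, of
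$$
p=q+ch\,(\xi-x-Rq).
$$

*Separation.* The coordinates of $p$ sum to $1$. On $\mathcal G$ we have $p_j\ge(1-c-c/6)q_j\ge q_j/2$, so $p$ is a probability vector.

The set $I=\{j:\xi_j=1\}$ has $m/2+R\le m$ elements, and
$$
p(I)-q(I)\ge ch\,(|I|/2-|R|)\ge chm/8=cf/8 .
$$
By Hölder's inequality, $\|p-q\|_r\ge m^{1/r-1}cf/8$.

*Indistinguishability.* Since $g(q)=0$, we have $g(p)=ch\sqrt N\,Y=c\,m^{s-1}Y$.

If $s=1/2$, convexity and Lemma 6(b) give $\mathrm{KL}(\Pi q^n\|\Pi\mu_\pi)\le2c^2/\eta$.

If $s=3/4$, let $Y'$ be an independent copy of the unconditioned $Y$. By Lemma 6(c),
$$
1+\chi^2(\Pi\mu_\pi\|\Pi q^n)\le\frac{\mathbb E\big[\mathbf 1_{\mathcal G}\exp(c^2m^{-1/2}\langle Y,Y'\rangle)\big]}{(1-2\eta)^2}\le\frac{\mathbb E\big[\mathbf 1_{\mathcal G}\,e^{10c^4\|Y\|^2/m}\big]}{(1-2\eta)^2}\le\Big(1+\frac\kappa2\Big)e^{10c^4/\eta}.
$$
In both cases the KL divergence is at most $\kappa$ when $c$ is small. ∎

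### 6.3 Paired perturbations under full interaction

**Proposition 11.** Let $a_2\ge\dots\ge a_d\ge0$ satisfy $a_j\le q_j$ and $n^2\sum_{j\ge2}a_j^4/v_j\le1$, where $0/0=0$. Then
$$\mathcal E_r^{\rm full}\gtrsim\Big(\sum_{j\ge2}a_j^r\Big)^{1/r}.$$

*Proof.* We use a paired prior of Paninski's type. With independent uniform signs $\zeta_k$, let
$$
p=q+c\sum_{k\le d/2}\zeta_k\,a_{2k}\,(e_{2k-1}-e_{2k}).
$$
This prior has mean $q$, and $p\ge q/2$. Moreover $\|p-q\|_r^r=2c^r\sum_ka_{2k}^r\ge c^r\sum_{j\ge2}a_j^r$.

We bound the terms in Lemma 7. An unperturbed coordinate $j$ has $\pi_j=\pi$ and contributes nothing. So fix $i$, and fix $j\in\{2k-1,2k\}$ with $a_{2k}>0$.

Under $\pi_j$ the signs remain independent, and only the law of $\zeta_k$ changes: its mean becomes $\theta=\pm ca_{2k}/q_j$. Let $M_\pm$ be the density of the transcript of $\Pi^{ij}$ given $\zeta_k=\pm1$. Then
$$
\begin{aligned}
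\mathrm{KL}(\Pi^{ij}\mu_{\pi_j}\|\Pi^{ij}\mu_\pi)&\le\chi^2(\Pi^{ij}\mu_{\pi_j}\|\Pi^{ij}\mu_\pi)=\frac{\theta^2}2\int\frac{(M_+-M_-)^2}{M_++M_-}\\
&\le\theta^2\int(\sqrt{M_+}-\sqrt{M_-})^2\le\theta^2\,\mathrm{KL}(M_+\|M_-).
\end{aligned}
$$

If $p$ and $p'$ differ only in the sign $\zeta_k$, then $\|p-p'\|_1=4ca_{2k}$ and $\chi^2(p\|p')\le16c^2a_{2k}^2/q_{2k}$. By joint convexity of KL and Lemma 6(a), applied to $\Pi^{ij}$,
$$
\mathrm{KL}(M_+\|M_-)\le\frac{16nc^2a_{2k}^2}{\max(q_{2k},\sigma)}\le\frac{32nc^2a_{2k}^2}{q_{2k}+\sigma}.
$$
Since $q_j\theta^2\le c^2a_{2k}^2/q_{2k}$, Lemma 7 yields
$$
\mathrm{KL}(\Pi\mu_\pi\|\Pi q^n)\le64c^4n^2\sum_k\frac{a_{2k}^4}{v_{2k}}\le64c^4 .\qquad∎
$$

**Proposition 12.** With $G_m=\sum_{j=2}^mv_j^{1/3}$,
$$\mathcal E_1^{\rm full}\gtrsim\min_m\{G_m^{3/4}/\sqrt n+T_m\}.$$

*Proof.* If $n^2\sum_{j\ge2}q_j^4/v_j\le1$, take $a_j=q_j$ in Proposition 11. This gives the bound $T_1$, which is the term $m=1$.

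Otherwise, by continuity there is $t>0$ such that the nonincreasing sequence $a_j=\min(q_j,tv_j^{1/3})$ satisfies $n^2\sum_{j\ge2}a_j^4/v_j=1$. Proposition 11 gives $\mathcal E_1^{\rm full}\gtrsim S:=\sum_{j\ge2}a_j$.

The ratio $q_j/v_j^{1/3}$ is nonincreasing in $j$, so $S=tG_m+T_m$ for some $m$. Also $a_j^4/v_j\le t^3a_j$, so $1\le n^2t^3S$. Hence
$$G_m\le S/t\le n^{2/3}S^{4/3}.$$
It follows that $G_m^{3/4}/\sqrt n+T_m\le2S$. ∎

**Proposition 13.** Let $V=\sum_{j\ge2}v_j=\sum_{j\ge2}q_j^2+\sigma T_1$ and $\delta=V^{1/4}/\sqrt n$. Then $\mathcal E_2^{\rm full}\gtrsim1\wedge\delta$.

*Proof.* By Lemma 8 we may assume $\sqrt V\ge\max(4\sigma,2/n)$. Put $t^2=1/(n\sqrt V)\le1/2$, so that $t^2V=\delta^2$. Let $L=\{j\ge2:q_j<t\sqrt{v_j}\}$.

*Case 1: $\sum_{j\in L}v_j\le V/2$.* Take $a_j=\min(q_j,t\sqrt{v_j})$. Then $n^2\sum_{j\ge2}a_j^4/v_j\le n^2t^4V=1$ and $\sum_{j\ge2}a_j^2\ge\delta^2/2$. Proposition 11 gives the claim.

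*Case 2: $\sum_{j\in L}v_j>V/2$.* For $j\in L$ we have $q_j<t^2(q_j+\sigma)$, so $q_j\le h:=2t^2\sigma\le\sigma$. Thus $\sigma q_j\le v_j\le2\sigma q_j$ on $L$, and
$$
4h\le4\sigma\le\frac V{4\sigma}\le q(L)\le\frac V\sigma .
$$
Greedily form disjoint cells $C\subseteq L$ with $2h\le q(C)\le3h$, until less than $2h$ of the mass of $L$ remains. The cells cover at least half of $q(L)$.

Independently for each cell, draw $J_C\sim q(\cdot\mid C)$, and set
$$
p=q+c\sum_Cq(C)\,\big(e_{J_C}-q(\cdot\mid C)\big).
$$
This is a probability vector with mean $q$. Looking only at the coordinates $J_C$,
$$
\|p-q\|_2^2\ge c^2\sum_C(q(C)-h)^2\ge\frac{c^2h\,q(L)}4\ge\frac{c^2\delta^2}8 .
$$

For $j$ outside the cells, $\pi_j=\pi$. For $j\in C$, the priors $\pi_j$ and $\pi$ differ only in the law of $J_C$. They can therefore be coupled so that $\|p-p'\|_1\le6ch$. Lemma 7, joint convexity and Lemma 6(a) give
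$$
\mathrm{KL}(\Pi\mu_\pi\|\Pi q^n)\le n\,q(L)\cdot\frac{36nc^2h^2}\sigma\le144c^2n^2t^4V=144c^2 .\qquad∎
$$

## 7. Completing the proofs

**Proof of Theorem 1.** Section 4 gives the upper bounds for ni and pub, and hence also for seq and full. It remains to combine the lower bounds.

Since $T_{m_s}\le m_s^s/\sqrt N$, Proposition 10 implies, for its two pairs $(\mathcal C,s)$,
$$
\mathcal E_r^{\mathcal C}\gtrsim1\wedge\min_m\ m^{1/r-1}\Big(m^s\sqrt{\sigma/n}+T_m\Big).\tag{3}
$$

*The case $r=2$.* Lemma 8 and Proposition 13 give $\mathcal E_2^{\rm full}\gtrsim1\wedge\rho_2^{\rm int}$. In particular $\mathcal E_2^{\rm ni}\gtrsim1\wedge(1/n+\sqrt{\tau/n})$. Together with (3), this gives $\mathcal E_2^{\rm ni}\gtrsim1\wedge\rho_2^{\rm ni}$.

*The case $r=1$.* For nonnegative nondecreasing sequences $\varphi_m$ and $\psi_m$,
$$
\min_m(\varphi_m+\psi_m+T_m)\le\min_m(\varphi_m+T_m)+\min_m(\psi_m+T_m).
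$$
To see this, evaluate the left side at the smaller of the two minimizers on the right.

Take $\varphi_m=n^{-1/2}(\sum_{j=2}^mv_j^{1/3})^{3/4}$ and $\psi_m=m^s\sqrt{\sigma/n}$. Lemma 8, Proposition 12 and (3) then give
$$\mathcal E_1^{\mathcal C}\gtrsim1\wedge\Big(\frac1n+\min_m(\varphi_m+\psi_m+T_m)\Big).$$
For full, the right side is $1\wedge\rho_1^{\rm int}$. For ni it is at least $1\wedge\rho_1^{\rm ni}$, because $v_j^{1/3}\ge q_j^{2/3}$. ∎

**Proof of Corollary 2.** The lower bounds are Proposition 10, since $N\asymp n\alpha^2$.

For the upper bounds, let $m=m_s$ and $f=m^s/\sqrt N\ge T_m$, with $s=3/4$ for ni and $s=1/2$ for pub. Here $\sigma\ge0.9$, and Hölder's inequality gives
$$\sum_{j=2}^mq_j^{2/3}\le\sum_{j=2}^mv_j^{1/3}\le m^{2/3}(1+\sigma)^{1/3}.$$
Substituting into the definitions shows that the relevant rates satisfy $\rho_1\lesssim f$ and $\rho_2\lesssim f/\sqrt m$.

The case $n=1$ is trivial. For $n\ge2$, run the $L_1$ and $L_2$ tests on disjoint halves of the users, each with total error at most $\gamma/2$. Halving $n$ changes the rates only by constant factors. Finally,
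$$\|\Delta\|_r\le\|\Delta\|_1^{2/r-1}\|\Delta\|_2^{2-2/r},$$
so one of the two tests applies whenever $\|\Delta\|_r\ge Cm^{1/r-1}f$ with $C$ large enough. ∎
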